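\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\calr}{\mathcal{R}}
\newcommand{\calv}{\mathcal{V}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}

\title[Affirmative Action in India with Overall Reservations]{Must Horizontal Reservations Be Compartmentalized?\\ Affirmative Action in India with Overall Reservations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Indian law allows a horizontal reservation to be provided within each vertical category (compartmentalized) or over all positions together (overall). S\"onmez and Yenmez characterize a unique choice rule when every horizontal reservation is compartmentalized. We remove this hypothesis. For any combination of the two forms, with any number of overlapping traits, we characterize a unique rule that runs in polynomial time. Our axioms reduce to theirs when there is no overall reservation, and we determine exactly when they are consistent. The rule is incentive compatible if at most one trait has an overall reservation. If two traits are protected only in the overall form, then under a mild capacity condition no rule that satisfies the axioms is incentive compatible.
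\end{abstract}

\maketitle

\section{Introduction}

Public positions in India are awarded on merit, subject to two kinds of protection recognized in \textit{Indra Sawhney v.\ Union of India (1992)}. Vertical reservations (VR) set positions aside for classes such as the Scheduled Castes, in addition to the positions their members win in open competition. Horizontal reservations (HR) guarantee a minimum number of positions to groups, such as women or persons with disabilities, that cut across these classes.

S\"onmez and Yenmez \cite{SY} express the mandates of the Supreme Court as four axioms. Their main result, Theorem 3, shows that only the \textit{two-step meritorious horizontal} (2SMH) choice rule satisfies them. The theorem assumes that every HR quota is divided in advance among the vertical categories. As they point out, the Court recommends this division but does not require it.

\subsection{Overall Reservations in \textit{Anil Kumar Gupta (1995)}}

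The judgment \textit{Anil Kumar Gupta v.\ State of U.P.\ (1995)} calls a divided quota \textit{compartmentalized} and an undivided quota \textit{overall}. Both forms are in use, sometimes together. In the recruitment examined in \textit{Rekha Sharma v.\ Rajasthan High Court} (2024 INSC 615), the reservation for women was compartmentalized and the reservation for persons with disabilities was overall.

For an overall quota, the 1995 judgment first fills the vertical categories. If the quota is then met, ``no further question arises.'' Otherwise ``the requisite number'' of protected candidates are brought into their respective categories, and as many others are deleted.\footnote{The passages from the 1992 and 1995 judgments that we use are reproduced in the Online Appendix of \cite{SY}. Result numbers from \cite{SY} refer to its arXiv version.}

This adjustment ties the categories together. A protected candidate from the general category may displace a Scheduled Caste candidate from an open position. The displaced candidate falls back on a reserved position, where she may displace someone who was counting toward the overall quota. Hence the open positions cannot be settled before the reserved ones, which is the first step of the argument in \cite{SY}. An adjustment can even create the shortfall that justifies it.

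\subsection{A Characterization for Both Forms of Reservation}

We extend the four axioms by allowing one further reason to depart from merit: the person selected is needed for an overall quota, and no rejected applicant of higher merit could serve in her place. We add two axioms drawn from \textit{Indra Sawhney (1992)}. The first places such a person in her own category whenever it has room. The second says that nobody uses up a VR-protected position if she could have won an open position in her own right. Without overall quotas, both follow from the original four.

Theorem \ref{thm:main} shows that these axioms characterize a single allocation, the outcome of the \textit{iterated meritorious horizontal} (IMH) choice rule. It puts no restriction on the overall quotas or on how traits overlap, and the rule detects the cases in which the axioms cannot be met. Theorem 3 of \cite{SY} is the case in which all overall quotas are zero. Theorem \ref{thm:exist} gives a necessary and sufficient condition on the quotas for the axioms to be satisfiable whoever applies.

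\subsection{Incentive Compatibility}

Under 2SMH, nobody gains by withholding her category or her traits. Theorem \ref{thm:ic} shows how far this extends. Under IMH it never pays to withhold only one's category, and no withholding pays if at most one trait has an overall quota. With two such traits an impossibility arises, and it applies to every rule that satisfies our first five axioms.

\subsection{Organization of the Rest of the Paper}

Section \ref{sec:model} sets up the model. Section \ref{sec:analysis} contains the axioms, the rule, the results, and the related literature. Section \ref{sec:epilogue} concludes. The proofs are in the Appendix.

\section{Model and Overall Horizontal Reservations}\label{sec:model}

\subsection{Vertical Reservations}

Let $\calr$ be a finite set of reserve-eligible categories, let $o$ denote the open category, and let $\calv=\calr\cup\{o\}$. Category $v\in\calv$ has $q^v$ positions. Let $\calt$ be a finite set of traits.

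A \textbf{profile} consists of a finite set $I$ of individuals, a strict merit order $\succ$ on $I$, disjoint sets $I^c\subseteq I$ of members of the categories $c\in\calr$, and a set of traits for each individual. Individuals in no $I^c$ form the general category. We put $I^o=I$ and write
\[U_i=\{j\in I: j\succ i\},\qquad L_i=\{j\in I: i\succ j\}.\]
We abbreviate $J\cup\{i\}$ and $J\setminus\{i\}$ as $J+i$ and $J-i$.

An \textbf{allocation} is a list $X=(X^v)_{v\in\calv}$ of disjoint sets with $X^v\subseteq I^v$ and $|X^v|\le q^v$. The symbol $*$ stands for the institution as a whole, so $X^*=\bigcup_{v\in\calv}X^v$ and $I^*=I$. Individuals outside $X^*$ are \textbf{unassigned}. A \textbf{choice rule} selects an allocation for each profile. It satisfies an axiom if all of its outcomes do.

\subsection{Horizontal Reservations within and across Vertical Categories}

Each trait $t$ has a \textbf{compartmentalized quota} $q^v_t\ge0$ in each category $v\in\calv$, where $\sum_t q^v_t\le q^v$. It also has an \textbf{overall quota} $q^*_t\ge0$. We call $t$ an \textbf{overall trait} if $q^*_t>0$. The model of \cite{SY} is the case with no overall trait.

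For $v\in\calv\cup\{*\}$ and $J\subseteq I$, let $n^v(J)$ be the largest number of members of $J$ who can each be matched to one of their traits, with at most $q^v_t$ of them matched to trait $t$. An allocation accommodates $n^v(X^v)$ protections in category $v$, and $n^*(X^*)$ overall protections. Thus each family of quotas is counted by the one-to-one convention of \cite{SY}. Everyone selected is available for the overall count, whether or not she also counts within her category. Section \ref{sec:count} explains this choice.

\section{General Analysis with Overall HR Protections}\label{sec:analysis}

\subsection{The Axioms}

Fix a profile and an allocation $X$. For $v\in\calv\cup\{*\}$, we say that $j\in I^v\setminus X^v$ \textbf{can replace} $i\in X^v$ \textbf{in} $v$ if
\[n^v(X^v-i+j)\ge n^v(X^v).\]

\begin{definition}
An individual $i\in X^*$ has an \textbf{overall claim} if $n^*(X^*-i)<n^*(X^*)$ and no unassigned $j\succ i$ can replace her in $*$.
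\end{definition}

An overall quota belongs to no category, so the comparison is with unassigned individuals of all categories.

\begin{definition}\label{def:four}
The allocation $X$
\begin{enumerate}
\item[(A1)] is \textbf{non-wasteful} if $|X^v|=q^v$ whenever $v\in\calv$ and some member of $I^v$ is unassigned;
\item[(A2)] \textbf{maximally accommodates HR protections} if $n^v(X^v+j)=n^v(X^v)$ for all $v\in\calv\cup\{*\}$ and all unassigned $j\in I^v$;
\item[(A3)] satisfies \textbf{no justified envy} if, for $v\in\calv$, each $i\in X^v$ who can be replaced in $v$ by an unassigned $j\succ i$ has an overall claim;
\item[(A4)] \textbf{complies with VR protections} if, for all $c\in\calr$ and $i\in X^c$,
\begin{enumerate}
\item[(i)] $|X^o|=q^o$,
\item[(ii)] each $j\in X^o\cap L_i$ whom $i$ can replace in $o$ has an overall claim, and
\item[(iii)] $n^o(X^o+i)=n^o(X^o)$.
\end{enumerate}
\end{enumerate}
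\end{definition}

With no overall trait, nobody has an overall claim, and these are exactly the four axioms of \cite{SY}. The next definition picks out the appointments that merit and the compartmentalized quotas do not explain.

\begin{definition}
The \textbf{pool} of the open category is $P^o=I$. For $v\in\calv$, the position of $i\in X^v$ is \textbf{contested} if some $j\in P^v\setminus X^v$ with $j\succ i$ can replace her in $v$. The pool $P^c$ of $c\in\calr$ consists of the members of $I^c$ who do not hold an uncontested open position.
\end{definition}

The definition is applied first to the open category and then to the others. According to \textit{Indra Sawhney (1992)}, a person selected against a horizontal quota is to be ``placed in the appropriate category,'' namely her own. We allow an exception only when her category has no room for her.

\begin{definition}
The allocation $X$ satisfies
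\begin{enumerate}
\item[(A5)] \textbf{own-category placement} if, whenever $c\in\calr$ and $i\in I^c$ holds a contested open position,
\begin{enumerate}
\item[(i)] $|X^c|=q^c$,
\item[(ii)] each $j\in X^c$ whom $i$ can replace in $c$ lies in $L_i$ and has an overall claim, and
\item[(iii)] $n^c(X^c+i)=n^c(X^c)$.
\end{enumerate}
\end{enumerate}
An allocation that satisfies (A1)--(A5) is \textbf{admissible}.
\end{definition}

Admissibility does not rule out an adjustment that justifies itself.

\begin{example}\label{ex:circle}
There is one open position, one category-$c$ position, and an overall quota of one for persons with disabilities. The applicants are $a\succ g\succ b$. Individuals $a$ and $b$ belong to $c$, while $g$ is in the general category. Only $g$ and $b$ have a disability.

Giving the open position to $a$ and the reserved position to $b$ is admissible and involves no adjustment. Giving the open position to $g$ and the reserved position to $a$ is also admissible, because $g$ then has an overall claim. But $g$ is needed only because he has pushed $a$ into the position that $b$ would have held. \qed
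\end{example}

The second allocation counts $a$ against the vertical quota although she could have been selected on her own merit. This goes against the defining principle of vertical reservations.

\begin{definition}
The allocation $X$
\begin{enumerate}
\item[(A6)] \textbf{respects open competition} if no member of $\bigcup_{c\in\calr}X^c$ holds an uncontested open position in any admissible allocation for the same profile.
\end{enumerate}
\end{definition}

Axiom (A6) asks one allocation to honor entitlements that arise in many different allocations, so it is not evident that it can be met. It concerns only the holders of reserved positions, so it is also not evident that it determines the outcome.

With no overall trait, (A3) and (A4) leave no position contested, so (A5) is vacuous. All admissible allocations then have the same open category \cite[Theorem 3]{SY}, so (A6) holds as well. In general neither axiom can be dropped. Example \ref{ex:circle} shows this for (A6). For (A5), replace $g$ in that example by a general-category applicant with no trait and the highest merit. Then $b$ can be given either position without violating the other axioms.

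\subsection{Iterated Meritorious Horizontal Choice Rule}

Let $v\in\calv$, $J\subseteq P\subseteq I^v$, and $i\in P\setminus J$. We say that $J$ \textbf{crowds out} $i$ \textbf{at} $(v,P)$ if
\begin{equation}\label{eq:crowd}
n^v(J+i)=n^v(J)\qquad\text{and}\qquad |J|-n^v(J)\ge q^v-n^v(P).
\end{equation}
That is, $i$ adds nothing to the protections that $J$ accommodates, and $J$ exhausts the positions that are not needed for protections.

The rule maintains a set $B$ of beneficiaries of the overall quotas and the subset $F$ of those placed in open positions.

\begin{quote}
\textbf{Iterated Meritorious Horizontal (IMH) Choice Rule}\smallskip

\noindent Start with $B=F=\emptyset$.\smallskip

\noindent\textbf{Step 1.} Let $O$ be the set of $i\in I$ who are not crowded out at $(o,I)$ by $U_i\cup(F\cap L_i)$.\smallskip

\noindent\textbf{Step 2.} For each $c\in\calr$, let $P^c=I^c\setminus O$. Let $K^c$ be the set of $i\in P^c$ who are not crowded out at $(c,P^c)$ by $P^c\cap\big(U_i\cup(B\cap L_i)\big)$. Put $A=O\cup\bigcup_c K^c$.\smallskip

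\noindent\textbf{Step 3.} Let $B'$ be the set of $i\in I\setminus A$ with $n^*\big((A\cup U_i)+i\big)>n^*(A\cup U_i)$.\smallskip

\noindent\textbf{Step 4.} Let $F'$ consist of the general-category members of $B'$ and, for each $c\in\calr$, those $i\in B'\cap I^c$ who are crowded out at $(c,P^c)$ by $B'\cap I^c\cap L_i$.\smallskip

\noindent If $(B',F')\ne(B,F)$, start a new round with $(B',F')$ in place of $(B,F)$. Otherwise stop and set
\begin{equation}\label{eq:out}
X^o=O\cup F,\qquad X^c=K^c\cup\big((B\setminus F)\cap I^c\big)\quad(c\in\calr).
\end{equation}
The procedure \textbf{succeeds} if $|X^o|\le q^o$.
\end{quote}

In the first round, Steps 1 and 2 take from each pool everyone who increases the HR count of those above her, and fill the other positions by merit. This is the 2SMH outcome. If it already accommodates $n^*(I)$ overall protections, then $B'=\emptyset$ and the procedure stops. In particular, IMH equals 2SMH when there is no overall trait.

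\subsection{Characterization of the IMH Choice Rule}

Our main result holds for all quotas and all profiles.

\begin{theorem}\label{thm:main}
The IMH procedure stops after at most $2n^*(I)+1$ rounds. It succeeds if, and only if, an admissible allocation exists. In that case an allocation
\begin{enumerate}
\item is non-wasteful,
\item maximally accommodates HR protections,
\item satisfies no justified envy,
\item complies with VR protections,
\item satisfies own-category placement, and
\item respects open competition
\end{enumerate}
if, and only if, it is the IMH outcome.
\end{theorem}

A round requires $O(|I|)$ maximum bipartite matchings, so the rule runs in polynomial time. The next result shows that it brings in only ``the requisite number'' of candidates, in a strong sense.

\begin{proposition}\label{prop:least}
Let $X$ be an admissible allocation and $Y$ the IMH outcome.
\begin{enumerate}
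\item Everyone with a contested position in $Y$ has a contested position in $X$. Everyone selected in $Y$ but not by 2SMH is selected in $X$.
\item $|X^v|=|Y^v|$ for every $v\in\calv$.
\item An individual with no overall trait is selected in $X$ if, and only if, she is selected in $Y$.
\end{enumerate}
\end{proposition}

Quotas are announced before the applicants are known. The following result says exactly which announcements can always be honored.

\begin{theorem}\label{thm:exist}
Every profile has an admissible allocation if, and only if,
\begin{equation}\label{eq:feas}
\sum_{t\in\calt}\max\{q^o_t,\,q^*_t\}\le q^o.
\end{equation}
Hence IMH is the unique choice rule satisfying \textup{(A1)--(A6)} when \eqref{eq:feas} holds, and there is no such rule otherwise.
\end{theorem}

With no overall trait, \eqref{eq:feas} is part of the standing assumption of \cite{SY}.

\subsection{The Extent of Incentive Compatibility}

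An individual \textbf{withholds} privileges if she reports only a subset of her traits, or reports the general category in place of her own, or both. She \textbf{gains} if she is unassigned at the true profile and selected at the reported one. Following \cite{AB,SY}, a choice rule is \textbf{incentive compatible} if nobody ever gains by withholding.

\begin{theorem}\label{thm:ic}
Assume \eqref{eq:feas}.
\begin{enumerate}
\item Under IMH, nobody gains by withholding only her category, and nobody with at most one trait gains by any withholding.
\item If there is at most one overall trait, then IMH is incentive compatible.
\item Suppose that two overall traits have no compartmentalized quotas, and that distinct categories $c,d\in\calr$ have $q^c\ge1$ and $q^d\ge2$. Then no choice rule satisfying \textup{(A1)--(A5)} is incentive compatible.
\end{enumerate}
\end{theorem}

Part (2) allows any number of compartmentalized traits and any overlaps, so it extends Proposition 3 of \cite{SY}. Parts (2) and (3) give a dichotomy for an institution that satisfies \eqref{eq:feas}, has two categories as in part (3), and protects each trait in only one of the two forms. It has an admissible and incentive compatible rule if, and only if, it has at most one overall trait.

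\subsection{The Case Against Other Ways of Counting}\label{sec:count}

There are two natural alternatives to our way of counting. Each can make the axioms contradictory even when \eqref{eq:feas} holds. The first lets an individual count toward all of her overall traits.

\begin{example}
Let $q^o=2$ and $q^c=q^d=1$. Traits $t_1,t_2$ have overall quotas of one, and there are no other quotas. Redefine $n^*(J)$ as the number of traits represented in $J$. The applicants are $x\succ a\succ e\succ h\succ b\succ s$, with $I^c=\{a,s\}$ and $I^d=\{e,b\}$. Individual $h$ has $t_2$, $b$ has both traits, $s$ has $t_1$, and the others have none.

By (A5), neither $b$ nor $s$ holds an open position. Individuals without traits have no overall claim, so $X^o$ is $\{x,a\}$ or $\{x,h\}$. In the first case $s$ and $b$ must be selected. The position of $b$ is contested by $e$, and $b$ has no overall claim because $h$ can replace her. In the second case $h$ needs an overall claim, so $b$ is unassigned and $s$ must be selected. The position of $s$ is contested by $a$, and $s$ has no overall claim because $b$ can replace her. No allocation is admissible. \qed
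\end{example}

The second alternative forbids an individual to count both within her category and overall.

\begin{example}
Let $q^o=1$ and $q^c=2$, with a quota of one for women within $c$ and an overall quota of one for persons with disabilities. The applicants are $a\succ s\succ m\succ g$, with $I^c=\{a,s,m\}$. The women are $a$ and $s$, and the persons with disabilities are $s$ and $g$. Suppose that $s$ can count toward only one quota, and that allocations are compared by the total number of quotas met.

All three positions must be filled. If $a$ holds the open position, only one quota is met, and $g$ would meet the other. If $m$ holds it, nothing justifies his precedence over $a$. If $s$ holds it, own-category placement fails, since she could take the position of $m$. If $g$ holds it, then one of $a,s,m$ is unassigned and has justified envy: $a$ could replace $m$, and either of the others could replace $g$, with both quotas still met. \qed
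\end{example}

\subsection{Related Literature}

The closest work is \cite{SY}. The compartmentalized model, the original forms of (A1)--(A4), and the use of transversal matroids are taken from there. That paper builds on the minimum guarantees of \cite{HYY,EY} and on the fairness and incentive axioms of Ayg\"un and B\'o \cite{AB}.

Its analysis has since been extended to heterogeneous positions \cite{SY2}, overlapping vertical categories \cite{SU}, nested traits under one-to-all counting \cite{AT}, and reserves with different priorities \cite{DIY}. Echenique, Mekonnen, and Yenmez \cite{EMY} generalize the single-category characterization to distributional preferences. Given an upper-bound property, they find necessary and sufficient conditions for uniqueness and for path independence. To our knowledge, none of these papers studies a guarantee that is pooled across over-and-above categories.

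Such a guarantee takes us outside the class of path-independent rules. In Example \ref{ex:circle}, IMH rejects $g$. If a member of $c$ with no trait is added between $g$ and $b$ in the merit order, IMH selects $g$. So the rule characterized here violates the substitutes condition.

Several of our tools are borrowed. The monotone iteration is that of Tarski \cite{Tarski}, which Fleiner \cite{Fleiner} applies to stable matchings and matroid kernels. Parts (2) and (3) of Proposition \ref{prop:least} are analogues of the rural hospitals theorem \cite{Roth}. Ayg\"un and Turhan \cite{AT2} rerun a two-step rule with a revised open category in order to transfer vacant reserved positions. Multiplicity when a person counts toward two guarantees is studied in \cite{SY0}. Dur and Zhang \cite{DZ} resolve it in a single category by maximizing cutoffs recursively, and our uniqueness argument similarly works upward from the bottom of the merit list.

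\section{Epilogue: The Recommendation of \textit{Anil Kumar Gupta (1995)}}\label{sec:epilogue}

The Court recommended compartmentalization in order to avoid ``complications and intractable problems.'' Our axioms are one reading of its judgments, and the courts have not stated them in this form. On this reading, overall reservations are tractable. Subject to \eqref{eq:feas}, they lead to a single outcome that is easy to compute, and one trait can be protected in this form without harming incentives. The Court's concern is borne out when several traits are protected only in the overall form, since applicants may then profit from concealing a disadvantage.

\appendix

\section{Proofs}

We first translate the axioms into statements about matroids. We then identify the admissible allocations with fixed points of one round of the IMH procedure.

\subsection{Preliminaries on Matroids}

We use the standard notions of base, circuit, and closure $\cl$ \cite{Oxley}. A set \textit{spans} the elements of its closure, and it is \textit{spanning} if it has full rank. The sets of individuals who can be matched in a bipartite graph are the independent sets of a matroid \cite{EF}. Hence each $n^v$ is a matroid rank function. In particular, it is monotone and submodular, and $|J|-n^v(J)$ is monotone in $J$. Let $M^*$ be the matroid on $I$ with rank function $n^*$.

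For $v\in\calv$ and $P\subseteq I^v$, take the graph that defines $n^v$ and add $q^v-n^v(P)$ positions to which anyone may be matched. This gives a matroid $M^v(P)$ on $P$ with rank function
\begin{equation}\label{eq:rank}
J\mapsto\min\{|J|,\ n^v(J)+q^v-n^v(P)\}.
\end{equation}
Three facts follow directly from \eqref{eq:crowd} and \eqref{eq:rank}.
\begin{enumerate}
\item[(M1)] The bases of $M^v(P)$ are the sets $J\subseteq P$ with $|J|=\min\{q^v,|P|\}$ and $n^v(J)=n^v(P)$.
\item[(M2)] For $i\in P\setminus J$, the set $J$ spans $i$ in $M^v(P)$ if, and only if, it crowds out $i$ at $(v,P)$.
\item[(M3)] If $J$ crowds out $i$ at $(v,P)$, this remains true when $P$ is enlarged and when individuals other than $i$ are added to $J$.
\end{enumerate}

\subsection{Greedy Choice with Prior Commitments}

For a matroid on $P\subseteq I$ and a set $D\subseteq P$, define
\[\Gamma(D)=\big\{i\in P:\ i\notin\cl\big((P\cap U_i)\cup(D\cap L_i)\big)\big\}.\]
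Thus $\Gamma(\emptyset)$ is the greedy base. The set $\Gamma(D)$ shrinks as $D$ grows. Whether it contains $i$ depends on $D$ only through $\cl(D\cap L_i)$.

\begin{lemma}\label{lem:gamma}
Let $D,Z\subseteq P$.
\begin{enumerate}
\item If $D\subseteq Z\subseteq D\cup\Gamma(D)$, or if $Z\setminus\Gamma(Z)\subseteq D\subseteq Z$, then $\Gamma(Z)=\Gamma(D)$.
\item The set $D\cup\Gamma(D)$ is spanning. It is a base if $D$ is independent.
\item If $Z$ is spanning, then $\Gamma(Z)$ is the set of $i\in Z$ such that neither $Z-i$ nor any set $Z-i+j$ with $j\in(P\setminus Z)\cap U_i$ is spanning.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\Gamma(Z)\subseteq\Gamma(D)$, the second hypothesis implies the first. Assume the first, and suppose that $i\in\Gamma(D)\setminus\Gamma(Z)$. Some circuit $C$ through $i$ lies in $\{i\}\cup U_i\cup(Z\cap L_i)$. Let $k$ be the lowest member of $C\cap\Gamma(D)$. The members of $C$ below $k$ lie in $Z\setminus\Gamma(D)\subseteq D$. So $(P\cap U_k)\cup(D\cap L_k)$ spans $k$, which contradicts $k\in\Gamma(D)$.

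(2) Each $i\in P$ lies in $\Gamma(D)$ or is spanned by $(P\cap U_i)\cup D$. Induction from the top of the merit order shows that $D\cup\Gamma(D)$ is spanning. If $D$ is independent, any circuit in $D\cup\Gamma(D)$ meets $\Gamma(D)$. Its lowest member in $\Gamma(D)$ gives the same contradiction as in (1).

(3) The set $(P\cap U_i)\cup(Z\cap L_i)$ equals $(P\cap U_i)\cup(Z-i)$. It spans $i$ if, and only if, it is spanning. This is the case if $i\notin Z$. If $i\in Z$, the rank of $Z-i$ is at most one below full rank. The set is then spanning if, and only if, $Z-i$ is spanning or becomes so when one member of $(P\setminus Z)\cap U_i$ is added.
\end{proof}

We write $\Gamma^o$, $\Gamma^c$, and $\Gamma^*$ for this operator in $M^o(I)$, $M^c(P^c)$, and $M^*$. By (M2), the first three steps of a round are
\[O=\Gamma^o(F),\qquad K^c=\Gamma^c(B\cap P^c),\qquad B'=\Gamma^*(A)\setminus A.\]
Let $\Psi(B,F)=(B',F')$ be the map defined by one round. We order pairs of subsets of $I$ by inclusion in each coordinate.

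\begin{lemma}\label{lem:mono}
As $(B,F)$ grows, the sets $O$ and $A$ shrink, and the sets $P^c$, $B'$, and $F'$ grow.
\end{lemma}

\begin{proof}
The set $O=\Gamma^o(F)$ shrinks, so each $P^c$ grows. Consider $i\notin A$. She stays outside $O$. If $i\in I^c$, she is crowded out in Step 2, and by (M3) she remains so. Hence $A$ shrinks, and $B'=\Gamma^*(A)\setminus A$ grows. By (M3), $F'$ grows as well.
\end{proof}

\subsection{Admissible Allocations as Fixed Points}

\begin{lemma}\label{lem:adm}
An allocation $X$ with pools $P^v$ is admissible if, and only if,
\begin{enumerate}
\item[(a)] $X^v$ is a base of $M^v(P^v)$ for every $v\in\calv$;
\item[(b)] $X^*$ is spanning in $M^*$;
\item[(c)] every holder of a contested position has an overall claim; and
\item[(d)] for $c\in\calr$, every $i\in I^c$ with a contested open position is spanned by $X^c\cap L_i$ in $M^c(P^c)$.
\end{enumerate}
Moreover, if $X^v$ is a base of $M^v(P^v)$, its members with uncontested positions form the set $\Gamma^v(X^v)$. If \textup{(b)} holds, the individuals with overall claims form the set $\Gamma^*(X^*)$.
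\end{lemma}

\begin{proof}
The set $P^o\setminus X^o$ consists of the unassigned individuals and the holders of reserved positions. The set $P^c\setminus X^c$ consists of the members of $I^c$ who are unassigned or hold contested open positions.

Therefore (A1), (A4)(i), and (A5)(i) together say that $|X^v|=\min\{q^v,|P^v|\}$ for all $v\in\calv$. Likewise (A2), (A4)(iii), and (A5)(iii) say that no single member of $P^v$ increases $n^v(X^v)$, and no single individual increases $n^*(X^*)$. By submodularity, this means $n^v(X^v)=n^v(P^v)$ and $n^*(X^*)=n^*(I)$. By (M1), these six conditions are equivalent to (a) and (b).

Assume (a) and (b). The individuals whom $i\in P^c\setminus X^c$ can replace in $c$ are the other members of the unique circuit in $X^c+i$. So (d) says that a member of $I^c$ with a contested open position can replace in $c$ only individuals below her. Their positions are then contested. It follows that (A3), (A4)(ii), and (A5)(ii) together are equivalent to (c) and (d).

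The last two assertions follow from (M1) and Lemma \ref{lem:gamma}(3).
\end{proof}

\begin{lemma}\label{lem:fix}
Formula \eqref{eq:out} is a bijection from the fixed points $(B,F)$ of $\Psi$ with $F$ independent in $M^o(I)$ to the admissible allocations. Under this bijection, $B$ and $A$ are the holders of contested and uncontested positions, $F=B\cap X^o$, $O=A\cap X^o$, and the sets $P^c$ are the pools.
\end{lemma}

\begin{proof}
Let $(B,F)$ be such a fixed point, and put $D^c=(B\setminus F)\cap I^c$. We have $F\subseteq B$ and $B\cap A=\emptyset$, and $F$ contains the general-category members of $B$. So the sets in \eqref{eq:out} are disjoint, and their union is $A\cup B$.

By Step 4, $D^c$ consists of the members of $B\cap I^c$ who are not spanned by its lower members. Hence $D^c$ is independent in $M^c(P^c)$, and
\begin{equation}\label{eq:cl}
\cl(D^c\cap L_i)=\cl(B\cap I^c\cap L_i)\qquad\text{for all }i.
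\end{equation}
Since $B\cap P^c=B\cap I^c$, it follows that $K^c=\Gamma^c(D^c)$. By Lemma \ref{lem:gamma}(1) and (2), the sets $X^o=F\cup\Gamma^o(F)$ and $X^c=D^c\cup\Gamma^c(D^c)$ are bases, with $\Gamma^o(X^o)=O$ and $\Gamma^c(X^c)=K^c$. Thus $X$ is an allocation whose uncontested open positions are held by $O$. Its pools are therefore the sets $P^c$, condition (a) holds, and its contested positions are held by $B$.

Next, $X^*=A\cup\Gamma^*(A)$ is spanning, and $B\subseteq\Gamma^*(A)=\Gamma^*(X^*)$ by Lemma \ref{lem:gamma}(1). This gives (b) and (c). Step 4 and \eqref{eq:cl} give (d). So $X$ is admissible, and it determines $(B,F)$.

Conversely, let $X$ be admissible. Let $B$ be the set of holders of contested positions, $F=B\cap X^o$, and $D^c=B\cap X^c$. By (a), $F$ and $D^c$ are independent. We run one round from $(B,F)$.

Since $F=X^o\setminus\Gamma^o(X^o)$, Lemma \ref{lem:gamma}(1) gives $O=X^o\setminus F$. So Step 2 produces the pools of $X$. An individual $i\in F\cap I^c$ is spanned by those whom she can replace in $c$. By (d) they are below her, so they lie in $D^c\cap L_i$. Hence \eqref{eq:cl} holds, and Lemma \ref{lem:gamma}(1) gives $K^c=\Gamma^c(D^c)=X^c\setminus D^c$. Thus $A=X^*\setminus B$.

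By (b) and (c), $B\subseteq\Gamma^*(X^*)\subseteq X^*$. Lemma \ref{lem:gamma}(1) gives $\Gamma^*(A)=\Gamma^*(X^*)$, so $B'=B$. Finally, the general-category members of $B$ lie in $F$, and each $i\in F\cap I^c$ is spanned by $B\cap I^c\cap L_i$. No $i\in D^c$ is spanned by this set, by \eqref{eq:cl} and the independence of $D^c$. So $F'=F$, and \eqref{eq:out} returns $X$.
\end{proof}

For an admissible $X$, we denote the corresponding sets by $B_X$, $F_X$, $A_X$, $O_X$, $K^c_X$, and $P^c_X$.

\subsection{Proofs of Main Results}

\subsection*{Proof of Theorem \ref{thm:main}}

\textit{Termination.} By Lemma \ref{lem:mono}, the iterates of $\Psi$ from $(\emptyset,\emptyset)$ increase. Both coordinates lie in $\Gamma^*(\emptyset)$, which has $n^*(I)$ members. So the procedure stops within $2n^*(I)+1$ rounds, at a fixed point $(B_0,F_0)$. Induction on the rounds also shows that
\begin{equation}\label{eq:least}
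\Psi(B,F)\le(B,F)\quad\Longrightarrow\quad(B_0,F_0)\le(B,F).
\end{equation}

\textit{Existence.} The set $F_0\cup\Gamma^o(F_0)$ is spanning in $M^o(I)$, which has rank $\min\{q^o,|I|\}$. So the procedure succeeds exactly when this set is a base. By Lemma \ref{lem:gamma}(2), this happens exactly when $F_0$ is independent. In that case the outcome $Y$ is admissible, by Lemma \ref{lem:fix}. Conversely, if some $X$ is admissible, then $F_0\subseteq F_X$ by \eqref{eq:least}, so $F_0$ is independent.

Assume from now on that the procedure succeeds. For every admissible $X$, \eqref{eq:least} and Lemma \ref{lem:mono} give
\begin{equation}\label{eq:comp}
B_Y\subseteq B_X,\quad F_Y\subseteq F_X,\quad P^c_Y\subseteq P^c_X,\quad O_X\subseteq O_Y,\quad A_X\subseteq A_Y.
\end{equation}
Since $O_X\subseteq Y^o$ for every admissible $X$, the allocation $Y$ respects open competition.

\textit{Uniqueness.} Let $X$ be admissible and respect open competition. Then $X^c\cap O_Y=\emptyset$ for each $c\in\calr$, so $X^c\subseteq P^c_Y\subseteq P^c_X$. Since $n^c(X^c)=n^c(P^c_X)$, we get $n^c(P^c_Y)=n^c(P^c_X)$. By \eqref{eq:rank}, $M^c(P^c_Y)$ is the restriction of $M^c(P^c_X)$ to $P^c_Y$. Both $X^c$ and $Y^c$ are bases of this restriction, and below $\Gamma^c$ refers to it.

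Suppose that $X\ne Y$. Let $i$ be the lowest individual whose assignment differs, so that $X^v\cap L_i=Y^v\cap L_i$ for all $v\in\calv\cup\{*\}$. There are five possibilities for $i$ under $Y$.
\begin{enumerate}
\item If $i\in O_Y=\Gamma^o(Y^o)$, then $i\in\Gamma^o(X^o)\subseteq X^o$. Her assignment does not differ.
\item If $i\in F_Y$, then $i\in F_X\subseteq X^o$. Her assignment does not differ.
\item If $i\in K^c_Y=\Gamma^c(Y^c)$, then $i\in\Gamma^c(X^c)\subseteq X^c$. Her assignment does not differ.
\item If $i\in B_Y\cap Y^c$, then $i\in B_X\setminus X^c$, so $i\in F_X$. By Lemma \ref{lem:adm}(d), she is spanned by $X^c\cap L_i=Y^c\cap L_i$. This contradicts the independence of $Y^c$.
\item If $i\notin Y^*$, then $i\in X^*$ and $i\notin A_X$ by \eqref{eq:comp}. So $i\in B_X\subseteq\Gamma^*(X^*)$, and hence $i\in\Gamma^*(Y^*)\subseteq Y^*$.
\end{enumerate}
Each case is a contradiction, so $X=Y$. \qed

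\subsection*{Proof of Proposition \ref{prop:least}}

By Lemma \ref{lem:mono}, $A_Y$ is contained in the first-round set $A$, which is the 2SMH selection. Part (1) now follows from $B_Y\subseteq B_X$.

Put $\nu(J)=|J|-n^*(J)$. Removing any member of $B_X$ from $X^*$ lowers its rank in $M^*$. By submodularity, $n^*(A_X)=n^*(I)-|B_X|$, so $|X^*|=n^*(I)+\nu(A_X)$. The same holds for $Y$. Since $\nu$ is monotone and $A_X\subseteq A_Y$, we get $|X^*|\le|Y^*|$. On the other hand, (M1) and \eqref{eq:comp} give $|Y^v|\le|X^v|$ for every $v\in\calv$. This proves (2), and it shows that $\nu(A_X)=\nu(A_Y)$.

Adding to a set an individual with no overall trait increases $\nu$. So no such individual lies in $A_Y\setminus A_X$. She cannot have an overall claim either, so she lies in neither $B_X$ nor $B_Y$. This proves (3). \qed

\subsection*{Proof of Theorem \ref{thm:exist}}

Assume \eqref{eq:feas}. We first show that
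\begin{equation}\label{eq:ind}
\text{every independent set of $M^*$ is independent in $M^o(I)$.}
\end{equation}
Let $J$ be independent in $M^*$. Match all its members to traits, with $f_t\le q^*_t$ of them matched to $t$. Then $n^o(J)\ge\sum_t\min\{f_t,q^o_t\}$, and so
\[|J|-n^o(J)+n^o(I)\le\sum_t\max\{f_t-q^o_t,0\}+\sum_t q^o_t\le\sum_t\max\{q^*_t,q^o_t\}\le q^o.\]
By \eqref{eq:rank}, this proves \eqref{eq:ind}. Since $F_0\subseteq\Gamma^*(\emptyset)$, the set $F_0$ is independent in $M^o(I)$, and the procedure succeeds.

Now suppose that \eqref{eq:feas} fails. For each $t$, take $\max\{q^o_t,q^*_t\}$ general-category individuals whose only trait is $t$. Every allocation has $X^*=X^o$ and leaves someone unassigned. If her trait is $t$, then fewer than $\max\{q^o_t,q^*_t\}$ holders of $t$ are selected. She therefore increases $n^o(X^o)$ or $n^*(X^*)$, which violates (A2).

The last assertion of the theorem follows from Theorem \ref{thm:main}. \qed

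\subsection*{Proof of Theorem \ref{thm:ic}}

We begin with an observation that holds for all quotas.

\begin{lemma}\label{lem:hide}
If $X$ is admissible and leaves $i$ unassigned, then $X$ remains admissible when $i$ withholds privileges.
\end{lemma}

\begin{proof}
Withholding does not change the counts $n^v(J)$ with $i\notin J$. It weakly lowers the other counts, and it can only reduce the eligibility of $i$. So (A1) and (A2) persist, and no new replacement becomes possible. Hence no overall claim is lost and no open position becomes contested. Thus (A3)--(A5) persist too.
\end{proof}

Suppose that $i$ gains under IMH. Let $X$ be the outcome at the true profile and $Y$ the outcome at the reported one. By Lemma \ref{lem:hide}, both are admissible at the reported profile. Since $i\in Y^*\setminus X^*$, parts (1) and (3) of Proposition \ref{prop:least} show that
\begin{equation}\label{eq:gain}
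\text{$i$ holds an uncontested position in $Y$ and reports an overall trait.}
\end{equation}

\textit{Part (1).} Suppose that $i$ withholds only her category. By \eqref{eq:gain}, she holds an uncontested open position in $Y$. The category of such an individual plays no role in conditions (a)--(d) of Lemma \ref{lem:adm}. So $Y$ is admissible at the true profile. Applying \eqref{eq:comp} at that profile, where $X$ is the IMH outcome, gives $i\in O_Y\subseteq O_X$. This is a contradiction.

If $i$ has at most one trait, then by \eqref{eq:gain} she reports it. So she withholds only her category, which we have just ruled out.

\textit{Part (2).} By \eqref{eq:gain}, we may assume that there is exactly one overall trait $t$ and that $i$ reports it. Let $T$ be the set of holders of $t$, and let $\kappa=n^*(I)=\min\{q^*_t,|T|\}$. For $0\le m\le\kappa$, let $T_m$ consist of the $m$ highest members of $T$. These objects are the same at both profiles. We first describe the IMH selection at either profile.

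Define \textit{problem $m$} by setting $q^*_t$ to zero and adding a new trait. It is held exactly by $T_m$, has overall quota $m$, and has no compartmentalized quota. The map $\Psi_m$ of this problem differs from $\Psi$ only in Step 3, which becomes $B'=T_m\setminus A$. By \eqref{eq:ind} for the original problem, $T_m$ is independent in $M^o(I)$. So the procedure succeeds in problem $m$. Every admissible allocation of problem $m$ selects all of $T_m$, by (A2). By Proposition \ref{prop:least}(3), they all select the same set, which we call $S_m$. Put $h_m=|S_m\cap T|$.

We have $\Psi_{m-1}\le\Psi_m$ pointwise, so by \eqref{eq:least} their least fixed points are ordered in the same way. By Lemma \ref{lem:mono}, passing from $m-1$ to $m$ shrinks the final set $A$ and enlarges the pools. Hence
\[S_m\setminus S_{m-1}\subseteq T_m\setminus T_{m-1}\qquad\text{and}\qquad|S_m|\ge|S_{m-1}|.\]
So either the selection does not change, or one member of $T$ enters and at most one individual leaves. Therefore $h_m\ge h_{m-1}$, and if $h_m>h_{m-1}$ then no member of $T$ leaves. Let $m_0$ be the least index with $h_{m_0}\ge\kappa$. It exists because $h_\kappa\ge\kappa$.

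We claim that IMH selects $S_{m_0}$ in the original problem. Let $Z$ be its outcome. Since $B_Z\subseteq\Gamma^*(\emptyset)=T_\kappa$, there is a least $m$ with $B_Z\subseteq T_m$. If $m\ge1$, the lowest member of $T_m$ has an overall claim, so every holder of $t$ above her is selected. Thus $T_m\subseteq Z^*$, and $Z$ satisfies (a)--(d) in problem $m$. Hence $Z^*=S_m$. Since $n^*(Z^*)=\kappa$, we get $m\ge m_0$.

For the reverse inequality, let $(B,F)$ be the least fixed point of $\Psi_{m_0}$, with associated set $A$. Any $j\notin A\cup T_{m_0}$ either lacks $t$ or satisfies $A\cup U_j\supseteq S_{m_0}$. In both cases she does not increase $n^*(A\cup U_j)$. So Step 3 of $\Psi$ returns a subset of $T_{m_0}\setminus A=B$, and by (M3) Step 4 returns a subset of $F$. By \eqref{eq:least}, $B_Z\subseteq B\subseteq T_{m_0}$. Hence $m\le m_0$, which proves the claim.

Now let $m_0$ be the index at the true profile, so that $i\notin S_{m_0}$. If $m_0\ge1$, then $h_{m_0}>h_{m_0-1}$. Since $i\in T$, it follows that $i\notin S_{m_0-1}$ as well. By Lemma \ref{lem:hide}, her withholding changes neither $S_{m_0}$ nor, when $m_0\ge1$, the set $S_{m_0-1}$. Since $h_m$ is nondecreasing at the reported profile too, the least index there is again $m_0$. So IMH still selects $S_{m_0}$, and $i$ does not gain.

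\textit{Part (3).} Let $t_1,t_2$ be the two traits. By \eqref{eq:feas}, $q^o\ge q^*_{t_1}+q^*_{t_2}$. The \textit{base profile} consists of the following individuals, in decreasing order of merit:
\begin{itemize}
\item a set $G$ of $q^o-1$ general-category individuals, of whom $q^*_{t_1}-1$ have only $t_1$, another $q^*_{t_2}-1$ have only $t_2$, and the rest have no trait;
\item $q^c$ members of $c$ with no trait, the highest of whom is $a$;
\item $q^d$ members of $d$ with no trait;
\item a general-category individual $g$ with trait $t_2$;
\item a member $b$ of $d$ with trait $t_1$;
\item a member $s$ of $c$ with trait $t_2$.
\end{itemize}
By (A2), every admissible allocation selects $g$ or $s$. We consider two variants of this profile. In the first, $g$ belongs to $d$. In the second, $s$ has both traits.

In either variant, $n^v$ vanishes for $v\in\calv$, so a set crowds someone out in category $v$ exactly when it has at least $q^v$ members. Take any admissible allocation and its fixed point. Then $O\subseteq G+a$ and $B\subseteq\Gamma^*(\emptyset)\subseteq G\cup\{g,b\}$. Also $g,b\notin A$, because $q^d$ members of $P^d$ are above them.

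In the first variant, $B\cap I^d\subseteq\{g,b\}$ and $q^d\ge2$, so neither $g$ nor $b$ lies in $F$. Hence $F\cap L_a=\emptyset$ and $a\in O$. Then $P^c$ has exactly $q^c$ members, so $s\in A$. Now $A\cup U_g$ contains $q^*_{t_2}$ individuals whose only trait is $t_2$, so $g\notin B$. Thus $g$ is unassigned.

In the second variant, the members of $A\cup U_g$ who have a trait lie in $G+s$. They can all be matched together with $g$, by matching $s$ to $t_1$ if she is among them. So $g\in B$, and $g\in F$ because he is in the general category. Hence $a\notin O$. Then $q^c$ members of $P^c$ are above $s$, so $s\notin A$. Since $s\notin B$, she is unassigned.

The base profile arises from the first variant when $g$ withholds his category, and from the second when $s$ withholds $t_1$. An incentive compatible rule satisfying (A1)--(A5) must therefore leave both $g$ and $s$ unassigned at the base profile. This contradicts (A2). \qed

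\end{document}
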